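\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand\Ac{{\mathcal A}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Uc{{\mathcal U}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\eps{\epsilon}
\newcommand\vt{\mathbin{\overline\otimes}}
\newcommand\Alg{\operatorname{Alg}}
\newcommand\Lat{\operatorname{Lat}}
\newcommand\rad{\operatorname{rad}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}

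\begin{document}

\title[The radical of CSL subalgebras]{The Jacobson radical of CSL subalgebras of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the analogue of Hopenwasser's conjecture on the radical of a CSL algebra is false in every von Neumann algebra with separable predual that is not of type~I. Each such algebra has a CSL subalgebra, with maximal abelian diagonal, whose radical contains a partial isometry at distance one from the Ringrose ideal.

The main step uses freeness with amalgamation. In any II$_1$--factor with separable predual, we find an abelian subalgebra whose relative commutant is of type II$_1$ and is compressed almost to the scalars, uniformly in operator norm, by a single nonzero projection.

For injective von Neumann algebras we also prove a corrected form of the conjecture: the Ringrose ideal consists exactly of the operators that stay in the radical after infinite amplification.
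\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a nonselfadjoint operator algebra is to read off its Jacobson radical from its invariant subspaces. Recall that the radical $\rad\Ac$ of a unital Banach algebra $\Ac$ is the set of $T\in\Ac$ such that $AT$ is quasinilpotent for every $A\in\Ac$. Let $\Lc$ be a commutative subspace lattice (CSL) on a Hilbert space $\Hc$, and let $\Alg\Lc$ be the algebra of operators leaving each member of $\Lc$ invariant. For a finite set $\Fc\subseteq\Lc$, the {\em diagonal part} of $T$ is
\begin{equation}\label{eq:Delta}
\Delta_\Fc(T)=\sum_e eTe,
\end{equation}
where $e$ runs over the {\em atoms} of $\Fc$, that is, the minimal projections of the unital algebra that $\Fc$ generates. An operator $T\in\Alg\Lc$ satisfies {\em Ringrose's criterion} if $\inf_\Fc\|\Delta_\Fc(T)\|=0$. Such operators form the {\em Ringrose ideal}, which is contained in the radical.

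Ringrose~\cite{R} proved that the two ideals coincide when $\Lc$ is a nest. Hopenwasser~\cite{H} conjectured that they coincide for every CSL and verified this for several families of lattices; see also~\cite{HL}. Davidson and Orr~\cite{DO} proved the conjecture for lattices generated by two commuting nests, and reduced the completely distributive case to a combinatorial problem. In another direction, Gilfeather and Larson~\cite{GL} replaced $\Bc(\Hc)$ by a von Neumann algebra $M$ and carried Ringrose's description of the radical over to nest subalgebras of $M$.

These two lines of work lead to the same question: does Hopenwasser's conjecture hold for the algebras $\Ac=M\cap\Alg\Lc$, where $\Lc$ is a commutative lattice of projections in $M$? To exclude counterexamples that come from a poor choice of lattice, we allow the sets $\Fc$ in~\eqref{eq:Delta} to contain any $\Ac$--invariant projections of $M$. If $M$ is of type~I, then it has a faithful normal representation with abelian commutant, in which $\Ac$ is an ordinary CSL algebra. That case is therefore the original conjecture, and we do not decide it here. Outside type~I, we know of no earlier answer that goes beyond nests.

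In this paper we answer the question negatively for every $M$ with separable predual that is not of type~I. Thus it fails for the hyperfinite II$_1$--factor $R$, for the free group factors and for all factors of type~III with separable predual. In each such $M$ we construct $\Ac$ and a partial isometry $T\in\Ac$ such that
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item $\Ac\cap\Ac^*$ is maximal abelian in $M$;
\item $T\in\rad\Ac$;
\item $\|\Delta_\Fc(T)\|=1$ for every finite set $\Fc$ of $\Ac$--invariant projections in $M$.
\end{enumerate}
(See Theorem~\ref{thm:main}.) We also determine what Ringrose's criterion does describe when $M$ is injective. It holds for $T$ if and only if $T\otimes1$ is in the radical of the algebra of bounded infinite matrices over $\Ac$ (Theorem~\ref{thm:stable}).

The lattice in our example is built from the stopping times of a filtration $D_0\subseteq\cdots\subseteq D_n$ of abelian algebras, and $T$ is built from shifts whose weights are small projections. A bounded number of stopping times cannot separate most pairs of consecutive levels, and this gives~(iii). For~(ii), no element of $\Ac$ may carry the range of one weight close to the range of a later one. This calls for an abelian algebra $Y\subseteq R$, with relative commutant of type II$_1$, and a small projection $g\ne0$ such that
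\begin{equation}\label{eq:KL}
\|gxg-\tau(x)g\|\le\eps\|x\|\qquad(x\in Y'\cap R).
\end{equation}
This is an approximate form of the Knill--Laflamme condition~\cite{KL}. Such estimates are easy when $g$ is free from the subalgebra, and the closest earlier work we know is that of Pop, Sinclair and Smith~\cite{PSS} on subalgebras that fail to norm a free group factor. In $R$, however, only approximate freeness in the $2$--norm is available, while~\eqref{eq:KL} is an operator norm estimate on an infinite dimensional algebra. We obtain it by induction from a stronger inequality, modelled on Lehner's formula~\cite{L} for operator--valued semicircular elements, which passes without loss to amalgamated free products.

The paper is arranged as follows. In~\S\ref{sec:ideal}, we define the Ringrose ideal in a von Neumann algebra and identify it algebraically. In~\S\ref{sec:compress}, we prove~\eqref{eq:KL}. In~\S\ref{sec:commutant}, we show how to reduce from an algebra without type~I summand to a hyperfinite one of type II$_1$. The counterexample is assembled in~\S\ref{sec:example}, and~\S\ref{sec:stable} treats amplification.

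\section{The Ringrose ideal in a von Neumann algebra}
\label{sec:ideal}

Let $M\subseteq\Bc(\Hc)$ be a von Neumann algebra. Subalgebras are assumed to contain the identity. For a set $\Lc$ of projections in $M$ and a subset $\Ac$ of $M$, put
\begin{align*}
\Alg_M\Lc&=\{A\in M\mid AP=PAP\text{ for all }P\in\Lc\},\\
\Lat_M\Ac&=\{P\in M\mid P\text{ is a projection and }AP=PAP\text{ for all }A\in\Ac\}.
\end{align*}
A {\em CSL subalgebra} of $M$ is an algebra $\Ac=\Alg_M\Lc_0$, where the projections in $\Lc_0$ commute. Its diagonal $\Ac\cap\Ac^*=\Lc_0'\cap M$ contains a maximal abelian $*$--subalgebra (masa) of $M$. Every member of $\Lat_M\Ac$ commutes with this masa and so belongs to it. Hence $\Lat_M\Ac$ is a commutative lattice contained in $\Ac$, and $\Ac=\Alg_M\Lat_M\Ac$.

\begin{defi}
The {\em Ringrose ideal} $\Rc(\Ac)$ is the set of $T\in\Ac$ with $\inf_\Fc\|\Delta_\Fc(T)\|=0$, the infimum being over all finite sets $\Fc\subseteq\Lat_M\Ac$.
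\end{defi}

The next result is proved just as for $M=\Bc(\Hc)$.

\begin{prop}\label{prop:nil}
The ideal $\Rc(\Ac)$ is the norm closure of the union of the nilpotent ideals of $\Ac$. In particular, $\Rc(\Ac)\subseteq\rad\Ac$. Moreover,
\[
\dist(T,\Rc(\Ac))=\inf_\Fc\|\Delta_\Fc(T)\|\qquad(T\in\Ac).
\]
\end{prop}
\begin{proof}
For $P\in\Lat_M\Ac$, the map $\Delta_{\{P\}}$ is a contractive idempotent endomorphism of $\Ac$, and its kernel $P\Ac(1-P)$ has square zero. These maps commute, and $\Delta_\Fc$ is their composite over $P\in\Fc$. Thus the kernels of the $\Delta_\Fc$ form an increasing net of nilpotent ideals, and $\dist(T,\ker\Delta_\Fc)=\|\Delta_\Fc(T)\|$.

It remains to see that an ideal $J$ with $J^k=0$ lies in one of these kernels. Let $P_0=1$ and let $P_i$ be the projection onto the closed span of $J^i\Hc$. This space is invariant under $\Ac$ and $M'$, so $P_i\in\Lat_M\Ac$. Since $P_k=0$ and $J$ maps $P_i\Hc$ into $P_{i+1}\Hc$, we get $\Delta_{\{P_0,\ldots,P_k\}}(J)=0$.
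\end{proof}

\section{Compressions that are almost scalar}
\label{sec:compress}

If $(M,\tau)$ is a von Neumann algebra with a normal, faithful, tracial state and $B$ is a von Neumann subalgebra, then $E_B$ denotes the trace preserving conditional expectation onto $B$. We write $e_B$ for the projection of $L^2(M)$ onto $L^2(B)$ and $M\ominus B$ for $\ker E_B$. Elements of $M$ act on $L^2(M)$ from the left, so $e_B$ commutes with $B$ and $e_Bxe_B=E_B(x)e_B$. Put
\[
K(B)=\{y\in B\mid\tfrac12\le y\le2\}.
\]
We will use several times that, for a positive invertible operator $h$ on a Hilbert space and a bounded operator $v$ into that space,
\begin{equation}\label{eq:schur}
h\ge vv^*\quad\Longleftrightarrow\quad v^*h^{-1}v\le1.
\end{equation}
Indeed, both sides say that $\|h^{-1/2}v\|\le1$.

\begin{defi}\label{def:adm}
Let $B\subseteq M$ be a finite dimensional $*$--subalgebra, $g\in M$ a projection and $c$ a real number. We call $(B,g)$ {\em $c$--admissible} in $M$ if, as operators on $L^2(M)$,
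\begin{equation}\label{eq:adm}
g\,y(1-e_B)\,g\ge\big(c-\tau(y^{-1})\big)g\qquad(y\in K(B)).
\end{equation}
\end{defi}

Admissibility persists when $g$ is replaced by a subprojection or $c$ is decreased.

\begin{remark}
The following explains the definition but is not used in the proofs. If $s$ is a standard semicircular element free from $B$, then its $B$--valued Cauchy transform satisfies $b=G(b)^{-1}+\tau(G(b))$; see~\cite{Sp}. A one--sided form of this equation is $s\le y(1-e_B)+\tau(y^{-1})$, an inequality of the kind that underlies Lehner's formula~\cite{L}. It gives~\eqref{eq:adm} for $g=1_{[c,2]}(s)$. By~\eqref{eq:schur}, the term $e_B$ records a bound on the expectation of a resolvent. Carrying such a bound through an induction is also the principle of the barrier method of~\cite{BSS}.
\end{remark}

\begin{lemma}\label{lem:start}
For every projection $g\in M$, the pair $(\Cpx1,g)$ is $(2-2\tau(g))$--admissible.
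\end{lemma}
\begin{proof}
We have $ge_{\Cpx1}g\le\tau(g)g$. For a scalar $y\in[\frac12,2]$, we have $y(1-\tau(g))+y^{-1}\ge2-2\tau(g)$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose $(B,g)$ is $c$--admissible in $M$. Let $P\supseteq B$ be a finite dimensional $*$--subalgebra of a tracial extension of $M$, and suppose $M$ and $P$ are free with amalgamation over $B$. Then $(P,g)$ is $c$--admissible in $M\vee P$.
\end{lemma}
\begin{proof}
We use the usual description of $L^2(M\vee P)$ by alternating words in $M\ominus B$ and $P\ominus B$; see~\cite{VDN}. Let $f$ be the projection onto the closed span of the words whose first letter is in $M\ominus B$, and let $\Kc$ be the range of $1-f$. Then $f$ commutes with $B$, and $f\le1-e_P$.

Multiplication identifies $L^2(M)\otimes_B\Kc$ with $L^2(M\vee P)$. Under this identification, $X\mapsto X\otimes1$ is a $*$--representation of the operators on $L^2(M)$ that commute with the right action of $B$. It sends each $x\in M$ to $x$ and sends $1-e_B$ to $f$. So~\eqref{eq:adm} gives
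\begin{equation}\label{eq:f1}
g\,y_0f\,g\ge\big(c-\tau(y_0^{-1})\big)g\qquad(y_0\in K(B)).
\end{equation}

Given $y\in K(P)$, let $y_0=E_B(y^{-1})^{-1}$. Then $y_0\in K(B)$ and $\tau(y_0^{-1})=\tau(y^{-1})$. Elements of $P\ominus B$ map the range of $f$ into $\Kc$, so $fy^{-1}f=y_0^{-1}f$. Apply~\eqref{eq:schur} on the range of $1-e_P$, with $h=y$ and $v=y_0^{1/2}f$. Since $v^*h^{-1}v=f$, we obtain
\[
y(1-e_P)\ge y_0f.
\]
Together with~\eqref{eq:f1}, this proves the lemma.
\end{proof}

For the rest of this section, $M$ is a II$_1$--factor with separable predual and $\omega$ is a free ultrafilter on the natural numbers. We need the following case of Popa's independence theorem~\cite[Thm.~0.1]{Po14}; see also~\cite{Po95}. It comes from applying that theorem to $(B'\cap M)^\omega$, whose relative commutant in $M^\omega$ is $B$.

\begin{thm}[Popa]\label{thm:popa}
If $B\subseteq M$ is a finite dimensional $*$--subalgebra, then there are unitaries $u_m\in B'\cap M$ such that, for $u=(u_m)\in M^\omega$, the algebras $M$ and $uMu^*$ are free with amalgamation over $B$.
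\end{thm}

We can return from $M^\omega$ to $M$ at the cost of a small piece of $g$.

\begin{lemma}\label{lem:transfer}
Suppose $(B,g)$ is $c$--admissible in $M$, let $u=(u_m)$ be as in Theorem~\ref{thm:popa}, and let $C$ be a finite dimensional $*$--algebra with $B\subseteq C\subseteq M$. Let $\eta>0$. Then for $\omega$--almost all $m$ there is a projection $g'\le g$ in $M$ such that $\tau(g-g')<\eta$ and $(u_mCu_m^*,g')$ is $(c-8\eta)$--admissible in $M$.
\end{lemma}
\begin{proof}
Put $P=uCu^*$ and $P_m=u_mCu_m^*$. First fix $y\in K(C)$, and set
\begin{gather*}
\tilde y=uyu^*,\qquad y_m=u_myu_m^*,\qquad\lambda=c-\tau(y^{-1}),\\
h=g(\tilde y-\lambda+\eta)g,\qquad h_m=g(y_m-\lambda+\eta)g.
\end{gather*}
By Lemma~\ref{lem:free}, $h\ge g\tilde ye_Pg+\eta g$ on $L^2(M\vee P)$. In particular $h\ge\eta g$, so $h$ has an inverse $h^{-1}$ in $g(M\vee P)g$. Now~\eqref{eq:schur}, with $v=g\tilde y^{1/2}e_P$, yields
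\begin{equation}\label{eq:res}
\tilde y^{1/2}E_P(h^{-1})\tilde y^{1/2}\le1.
\end{equation}

Let $q_m=1_{[\eta/2,\infty)}(h_m)$, so that $q_m\le g$. The sequence $(h_m)$ represents $h$, which has support $g$ and spectrum in $\{0\}\cup[\eta,\infty)$. Hence $\lim_\omega\tau(g-q_m)=0$.

Choose a continuous function $\phi\ge0$ on the real line with $\phi(0)=0$ and $\phi(t)=1/t$ for $t\ge\eta/2$. Then $(\phi(h_m))$ represents $h^{-1}$. As $C$ is finite dimensional, the elements $E_C(u_m^*\phi(h_m)u_m)$ converge in norm along $\omega$ to $u^*E_P(h^{-1})u$. So~\eqref{eq:res} shows that, for $\omega$--almost all $m$,
\[
y_m^{1/2}E_{P_m}\big(q_m\phi(h_m)\big)y_m^{1/2}\le y_m^{1/2}E_{P_m}\big(\phi(h_m)\big)y_m^{1/2}\le1+\eta.
\]
On $q_mL^2(M)$, the inverse of $h_m$ is $q_m\phi(h_m)$. Using~\eqref{eq:schur} in the other direction, and then $\|y_m\|\le2$, we find
\[
q_mh_mq_m\ge(1+\eta)^{-1}q_my_me_{P_m}q_m\ge q_my_me_{P_m}q_m-2\eta q_m.
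\]
In other words,
\begin{equation}\label{eq:oney}
q_m\,y_m(1-e_{P_m})\,q_m\ge\big(c-3\eta-\tau(y^{-1})\big)q_m.
\end{equation}

Now let $y$ run over a finite $\eta$--net of $K(C)$ for the operator norm, and let $g'$ be the meet of the corresponding projections $q_m$. For $\omega$--almost all $m$, we have $\tau(g-g')<\eta$, and~\eqref{eq:oney} holds with $g'$ in place of $q_m$ at every point of the net. Moving $y$ by at most $\eta$ within $K(C)$ changes the left side by at most $\eta$ in norm and changes $\tau(y^{-1})$ by at most $4\eta$. This gives $(c-8\eta)$--admissibility.
\end{proof}

In the next proof, the relative commutant is controlled as in~\cite{Po81}.

\begin{thm}\label{thm:KL}
Let $M$ be a II$_1$--factor with separable predual and let $0<\eps<1$. Then $M$ contains an abelian von Neumann subalgebra $Y$, a hyperfinite II$_1$--subfactor $R_1$ commuting with $Y$, and a projection $g$ with $0<\tau(g)\le\eps$, such that
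\[
Y'\cap M=Y\vee R_1\cong Y\vt R_1
\]
and
\[
\|gxg-\tau(x)g\|\le\eps\|x\|\qquad(x\in Y'\cap M).
\]
\end{thm}
\begin{proof}
Let $\delta=(\eps/10)^2$, choose $\eta_k>0$ with $8\sum_{k\ge0}\eta_k\le\delta$, and let $(x_i)_{i\ge1}$ be $\|\cdot\|_2$--dense in $M$. We construct increasing finite dimensional abelian $*$--algebras $Y_k$, increasing subfactors $F_k\cong M_{2^k}(\Cpx)$ commuting with $Y_k$, and decreasing projections $g_k$. Write
\[
B_k=Y_k\vee F_k,\qquad r_{i,k}=E_{Y_k'\cap M}(x_i)-E_{B_k}(x_i)\in M\ominus B_k.
\]
We require that
\begin{enumerate}
\item $(B_k,g_k)$ is $(2-2\delta-8\sum_{l<k}\eta_l)$--admissible;
\item $\tau(g_k-g_{k+1})<\eta_k$;
\item $\|r_{i,k+1}\|_2\le\frac34\|r_{i,k}\|_2$ for $i\le k$.
\end{enumerate}
By Lemma~\ref{lem:start}, we may begin with $Y_0=F_0=\Cpx1$ and any $g_0$ of trace $\delta$.

Suppose stage $k$ is complete. The algebra $B_k'\cap M$ is of type II$_1$, so it contains two commuting unital copies of $M_2(\Cpx)$. Let $F$ be the first, let $w$ be a self--adjoint unitary of trace zero in the second, and let $C$ be generated by $B_k$, $F$ and $w$. Since $w$ is conjugate to $-w$ in $B_k'\cap M$, we have $E_{B_k}(w)=0$.

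Take $(u_m)$ from Theorem~\ref{thm:popa} for $B=B_k$, and put $w_m=u_mwu_m^*$. For $r\in M\ominus B_k$, freeness gives $\lim_\omega\tau(r^*w_mrw_m)=0$, and so
\[
\lim_\omega\big\|\tfrac12(r+w_mrw_m)\big\|_2^2=\tfrac12\|r\|_2^2.
\]
We can therefore choose $m$ for which the conclusion of Lemma~\ref{lem:transfer} holds with $\eta=\eta_k$ and for which
\[
\big\|\tfrac12(r_{i,k}+w_mr_{i,k}w_m)\big\|_2\le\tfrac34\|r_{i,k}\|_2\qquad(i\le k).
\]
Let $Y_{k+1}$ be generated by $Y_k$ and $w_m$, let $F_{k+1}=F_k\vee u_mFu_m^*$, and let $g_{k+1}$ be the projection given by the lemma. Then $B_{k+1}=u_mCu_m^*$, and (i) and~(ii) hold. Also,
\[
E_{Y_{k+1}'\cap M}(x_i)=E_{B_k}(x_i)+\tfrac12(r_{i,k}+w_mr_{i,k}w_m).
\]
The distance from this element to $B_{k+1}$ is $\|r_{i,k+1}\|_2$, so (iii) holds.

Let $Y$ and $R_1$ be the von Neumann algebras generated by the $Y_k$ and by the $F_k$, respectively. Then $R_1$ is a hyperfinite II$_1$--factor and $Y\vee R_1\cong Y\vt R_1$. By~(iii), $E_{Y'\cap M}(x_i)=E_{Y\vee R_1}(x_i)$ for all $i$, so $Y'\cap M=Y\vee R_1$. By~(ii), $g=\bigwedge_kg_k$ satisfies $0<\tau(g)\le\delta$.

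Since $ye_{B_k}\ge0$, condition~(i) implies
\[
gyg\ge\big(2-3\delta-\tau(y^{-1})\big)g\qquad(y\in K(B_k),\ k\ge0).
\]
Take $y=1+\sqrt\delta\,x$, where $x\in B_k$ is a self--adjoint contraction. Then $y^{-1}\le1-\sqrt\delta\,x+2\delta$, and we get
\[
gxg\ge\big(\tau(x)-5\sqrt\delta\big)g.
\]
Applying this also to $-x$, and then splitting into real and imaginary parts, gives $\|gxg-\tau(x)g\|\le10\sqrt\delta\,\|x\|$ for all $x\in\bigcup_kB_k$. By Kaplansky's density theorem, the same holds on $Y\vee R_1$.
\end{proof}

\section{Abelian subalgebras with hyperfinite relative commutant}
\label{sec:commutant}

This section lets us treat all types at once. The subalgebra we construct is not required to be the range of a normal conditional expectation, which is why the argument applies in type~III.

We use a theorem of Haagerup and St\o rmer~\cite[Thm.~11.1]{HS} in the following form: on a $\sigma$--finite von Neumann algebra with no direct summand of type~I, every normal faithful state is a norm limit of normal faithful states whose centralizers are of type II$_1$. The last part of the proof is Connes' splitting argument from~\cite{C}.

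\begin{prop}\label{prop:Z}
Let $M$ be a nonzero von Neumann algebra with separable predual and with no direct summand of type~I. Then there is an abelian von Neumann subalgebra $Z\subseteq M$ such that $Z'\cap M$ has center $Z$ and is isomorphic to $Z\vt R$.
\end{prop}
\begin{proof}
Let $(\psi_i)_{i\ge1}$ be dense in $M_*$. We construct increasing finite dimensional abelian $*$--algebras $Z_k$ and unital copies $G_k$ of $M_2(\Cpx)$, which commute with one another and with all the $Z_l$. Write $F_k=G_1\vee\cdots\vee G_k$ and $M_k=Z_k'\cap M$, with $Z_0=F_0=\Cpx1$. We require that, for $i\le k$,
\begin{equation}\label{eq:central}
|\psi_i(wxw^*-x)|\le2^{-k}\|x\|\qquad(x\in M_k,\ w\in G_k\text{ unitary}),
\end{equation}
and that there is a contraction $\Phi_k:F_{k-1}'\cap M_k\to Z_k$ with
\begin{equation}\label{eq:Phi}
|\psi_i(x-\Phi_k(x))|\le2^{-k}\|x\|\qquad(x\in F_{k-1}'\cap M_k).
\end{equation}

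Suppose stage $k-1$ is complete. Then $M_{k-1}=F_{k-1}\otimes B$, where $B=F_{k-1}'\cap M_{k-1}$. Let $(f_{rs})$ be matrix units for $F_{k-1}$. Let $\Psi\subseteq B_*$ consist of the restrictions to $B$ of the functionals $\psi_i$ and $\psi_i(f_{rs}\,\cdot\,)$ for $i\le k$, and put $\eta=8^{-k}$.

Choose a normal faithful state $\varphi$ on $B$, a masa $A$ of $B$, and finite dimensional $*$--algebras $Z_{k-1}\subseteq A_1\subseteq A_2\subseteq\cdots$ that generate $A$. For each $\psi\in\Psi$ there is $a_\psi\in\bigcup_lA_l$ such that $\psi-\varphi(a_\psi\,\cdot\,)$ has norm less than $\eta$ on $A$. The unit balls of the algebras $A_l'\cap B$ are weak$^*$ compact and decrease to the unit ball of $A$. Hence, for large $l$, the same bound holds on $B_1=A_l'\cap B$, and every $a_\psi$ lies in $A_l$. Fix such an $l$ and let $Z_k=A_l$. Then $M_k=F_{k-1}\otimes B_1$, and $Z_k$ is central in $B_1$.

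The algebra $B_1$ is isomorphic to a finite direct sum of corners of $M$, so it has no summand of type~I. By the theorem of Haagerup and St\o rmer, it has a normal faithful state $\varphi_1$ whose centralizer contains a unital copy $G_k$ of $M_2(\Cpx)$ and for which
\[
\big\|\psi|_{B_1}-\varphi_1(a_\psi\,\cdot\,)\big\|<\eta\qquad(\psi\in\Psi).
\]
Let $\Phi_k$ be the $\varphi_1$--preserving conditional expectation of $B_1$ onto $Z_k$. Each functional $\varphi_1(a_\psi\,\cdot\,)$ is invariant under $\Phi_k$ and under conjugation by the unitaries of $G_k$. This gives~\eqref{eq:Phi} with constant $2\eta$. Writing $x=\sum f_{rs}x_{rs}$ with $x_{rs}\in B_1$, it also gives~\eqref{eq:central} with constant $2\cdot4^{k-1}\eta$. Both constants are at most $2^{-k}$, so the induction is complete.

Let $Z$ and $F$ be the von Neumann algebras generated by the $Z_k$ and by the $F_k$, and let $N=Z'\cap M=\bigcap_kM_k$. If $x\in F'\cap N$, then $\Phi_k(x)\to x$ weak$^*$ by~\eqref{eq:Phi}. Thus $F'\cap N=Z$, and in particular $Z$ is the center of $N$.

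Let $\Theta_k:N\to N$ be the average over conjugation by the unitary group of $G_k$. These maps commute, and by~\eqref{eq:central} we have $\|\psi_i\circ\Theta_k-\psi_i|_N\|\le2^{-k}$ for $i\le k$. Therefore, as $l\to\infty$, the preadjoints of $\Theta_{k+1}\cdots\Theta_l$ converge pointwise in norm. The limit defines a normal conditional expectation $\Theta_{>k}$ of $N$ onto
\[
\Big(\bigcup_{l>k}G_l\Big)'\cap N=F_k\vee Z.
\]
The same estimate shows that $\Theta_{>k}(x)\to x$ weak$^*$ for every $x\in N$. Hence $N=F\vee Z$.

Finally, let $\mu$ be a normal faithful state on $Z$. The normal state $\mu\circ\Theta_{>0}$ agrees on each $Z\otimes F_k$ with the product of $\mu$ and the normalized trace, so it is tracial. Its support is central, hence lies in $Z$, and so equals $1$. The Gelfand--Naimark--Segal construction now identifies $N$ with $Z\vt R$.
\end{proof}

\section{Radical elements outside the Ringrose ideal}
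\label{sec:example}

Fix a nonzero abelian von Neumann algebra $Z$ with separable predual and an integer $n\ge2$, and put $\eps=1/(2n^4)$. Starting from $R_0=R$, apply Theorem~\ref{thm:KL} repeatedly with this $\eps$. For $0\le j<n$, this gives inside $R_j$ an abelian algebra $Y_{j+1}$, a hyperfinite subfactor $R_{j+1}$ and a projection $g_j$. For $0\le j\le n$, define subalgebras of $N_0=Z\vt R$ by
\[
D_j=Z\vee Y_1\vee\cdots\vee Y_j,\qquad N_j=D_j\vee R_j\cong D_j\vt R_j.
\]
The $D_j$ increase and the $N_j$ decrease. Since $N_{j+1}=D_j\vt(Y_{j+1}'\cap R_j)$, induction gives
\begin{equation}\label{eq:Nj}
N_j=D_j'\cap N_0.
\end{equation}
Let $E_j:N_j\to D_j$ be the center--valued trace. Then
\begin{equation}\label{eq:KLj}
\|g_jxg_j-E_j(x)g_j\|\le\eps\|x\|\qquad(x\in N_{j+1}).
\end{equation}
Indeed, Theorem~\ref{thm:KL} gives this for finite sums $x=\sum p_i\otimes x_i$, where the $p_i\in D_j$ are orthogonal projections and $x_i\in Y_{j+1}'\cap R_j$. These sums form a weakly dense $*$--subalgebra of $N_{j+1}$, so Kaplansky's theorem applies.

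For each $j$, choose a nest $\Ec_j$ that generates a masa of $R_j$. We index the matrix units $e_{ji}$ of $M_{n+1}(\Cpx)$ by $0\le i,j\le n$.

\begin{defi}\label{def:An}
Let $\Lc_n\subseteq M_{n+1}(N_0)$ consist of the projections
\begin{align*}
P(j,p)&=\diag(0,\ldots,0,p,p,\ldots,p),\qquad p\in D_j\text{ a projection},\\
Q(j,e)&=\diag(0,\ldots,0,e,1,\ldots,1),\qquad e\in\Ec_j,
\end{align*}
where $0\le j\le n$ and each diagonal begins with $j$ zeros. Put
\[
\Ac_n=\Alg_{M_{n+1}(N_0)}\Lc_n,\qquad T_n=\sum_{j=0}^{n-1}e_{j+1,j}\otimes g_j.
\]
\end{defi}

The set $\Lc_n$ generates the diagonal algebra $\Cc_n=\bigoplus_j(D_j\vt\Ec_j'')$. By~\eqref{eq:Nj}, this is a masa of $M_{n+1}(N_0)$.

\begin{lemma}\label{lem:An}
A matrix $A=(a_{ji})$ belongs to $\Ac_n$ if and only if $a_{ji}=0$ for $j<i$, $a_{ji}\in N_i$ for $j\ge i$, and each $a_{jj}$ leaves $\Ec_j$ invariant. In particular, $T_n\in\Ac_n$.
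\end{lemma}
\begin{proof}
Invariance of all the $P(j,1)$ means that $A$ is lower triangular. For such $A$, invariance of $P(l,p)$ and $P(l,1-p)$ means that $a_{ji}$ commutes with $p$ whenever $j\ge i\ge l$. By~\eqref{eq:Nj}, this holds for all $l$ and $p$ exactly when each $a_{ji}$ lies in $N_i$. Lastly, a lower triangular $A$ leaves $Q(j,e)$ invariant if and only if $(1-e)a_{jj}e=0$.
\end{proof}

\begin{lemma}\label{lem:TAT}
For all $A\in\Ac_n$, we have $\|T_nAT_n\|\le\|A\|/n$.
\end{lemma}
\begin{proof}
Assume $\|A\|\le1$. The entries of $T_nAT_n$ that may be nonzero are $g_ja_{j,i+1}g_i$, for $0\le i<j<n$. The element $x=g_ja_{j,i+1}$ is a contraction in $N_{i+1}$, and
\[
E_i(x^*x)=E_i(xx^*)\le E_i(g_j)=\tau(g_j)1\le\eps.
\]
By~\eqref{eq:KLj}, $\|xg_i\|^2=\|g_ix^*xg_i\|\le2\eps=n^{-4}$. There are fewer than $n^2$ such entries. Since the squared norm of a matrix is at most the sum of the squared norms of its entries, $\|T_nAT_n\|\le1/n$.
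\end{proof}

\begin{lemma}\label{lem:diag}
If $\Fc$ is a set of at most $k$ projections in $M_{n+1}(N_0)$ that are invariant under $\Ac_n$, then
\[
\|\Delta_\Fc(T_n)\|\ge1-\frac{2k}{n-1}-\frac1{2n^4}.
\]
\end{lemma}
\begin{proof}
Put $\theta=2k/(n-1)$; we may assume $\theta<1$. Each $P\in\Fc$ commutes with $\Cc_n$ and so lies in $\Cc_n$. Write $P=\diag(p_0^P,\ldots,p_n^P)$, and let $c_j^P\in D_j$ be the central support of $p_j^P$ in $N_j$. For $j<n$ and every unitary $u\in N_j$, we have $e_{j+1,j}\otimes u\in\Ac_n$, and therefore $up_j^Pu^*\le p_{j+1}^P$. Taking the join over $u$ gives
\begin{equation}\label{eq:interlace}
p_j^P\le c_j^P\le p_{j+1}^P.
\end{equation}

For $1\le j\le n-1$, let
\[
b_j=\bigvee_{P\in\Fc}(c_{j+1}^P-c_{j-1}^P)\in D_{j+1}.
\]
If $\tau$ is a normal faithful tracial state on $N_0$, then telescoping gives $\sum_j\tau(b_j)\le2k$. Fix $j$ with $\tau(b_j)\le\theta$. Then the spectral projection $1_{[0,\theta]}(E_j(b_j))$ is nonzero. It has a nonzero subprojection $q\in D_j$ which, for each $P\in\Fc$, is either under $c_{j-1}^P$ or orthogonal to it. Put $f=q(1-b_j)\in D_{j+1}$, so that
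\begin{equation}\label{eq:Ef}
E_j(f)\ge(1-\theta)q.
\end{equation}

For $l\in\{j,j+1\}$, \eqref{eq:interlace} gives $0\le p_l^P-c_{j-1}^P\le b_j$. Hence
\[
p_j^Pf=p_{j+1}^Pf=c_{j-1}^Pf\in\{0,f\}\qquad(P\in\Fc).
\]
So the projection $(e_{jj}+e_{j+1,j+1})\otimes f$ lies under a single atom of $\Fc$. It compresses $T_n$ to $e_{j+1,j}\otimes fg_jf$. Since $qg_j\ne0$ in $D_j\vt R_j$, we conclude from~\eqref{eq:KLj} and~\eqref{eq:Ef} that
\[
\|\Delta_\Fc(T_n)\|\ge\|fg_jf\|=\|g_jfg_j\|\ge\|E_j(f)g_j\|-\eps\ge1-\theta-\eps.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a von Neumann algebra with separable predual that is not of type~I. Then $M$ has a CSL subalgebra $\Ac$, with $\Ac\cap\Ac^*$ a masa of $M$, and there is a partial isometry $T\in\rad\Ac$ such that
\[
\|\Delta_\Fc(T)\|=1\qquad\text{for every finite set }\Fc\subseteq\Lat_M\Ac.
\]
Thus $T$ is at distance $1$ from $\Rc(\Ac)$ and from every nilpotent ideal of $\Ac$.
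\end{thm}
\begin{proof}
On the type~I summand of $M$, if there is one, we take a masa for $\Ac$ and $0$ for $T$. So we may assume there is no such summand. By Proposition~\ref{prop:Z}, there is an abelian $Z\subseteq M$ for which we may identify $N=Z'\cap M$ with $Z\vt R$, its center being $Z$.

Choose nonzero orthogonal projections $z_n\in R$, for $n\ge2$, with sum $1$. Since $z_nRz_n\cong M_{n+1}(R)$, we may identify $z_nNz_n$ with $M_{n+1}(Z\vt R)$ and carry out the construction above in it. Put
\[
\Ac=\Alg_M\Big(\bigcup_{n\ge2}\Lc_n\Big),\qquad T=\bigoplus_{n\ge2}T_n.
\]
For each projection $p\in Z$, the projection $pz_n$ is in $\Lc_n$, and its complement is a join of projections of the same kind. So every element of $\Ac$ commutes with $Z$ and with each $z_n$. It follows that $\Ac$ is the $\ell^\infty$--direct sum of the $\Ac_n$. Likewise, $\Ac\cap\Ac^*=\bigoplus_n\Cc_n$ is a masa of $M$. Clearly $T$ is a partial isometry in $\Ac$.

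Let $A=\bigoplus_nA_n\in\Ac$. Each $A_nT_n$ is strictly lower triangular, so $\bigoplus_{n\le m}A_nT_n$ is nilpotent for every $m$. By Lemma~\ref{lem:TAT}, the square of $\bigoplus_{n>m}A_nT_n$ has norm at most $\|A\|^2/m$. Thus the spectral radius of $AT$ is at most $\|A\|/\sqrt m$ for every $m$, and $T\in\rad\Ac$.

If $\Fc\subseteq\Lat_M\Ac$ has $k$ elements, then Lemma~\ref{lem:diag} applies to $\{Pz_n\mid P\in\Fc\}$ for every $n$. Letting $n\to\infty$ gives $\|\Delta_\Fc(T)\|=1$. The last assertion follows from Proposition~\ref{prop:nil}.
\end{proof}

\section{The radical after amplification}
\label{sec:stable}

Let $\Ac$ be a CSL subalgebra of $M\subseteq\Bc(\Hc)$. Let $\Ac^\infty$ be the algebra of bounded operators on $\Hc\otimes\ell^2$ whose matrix entries lie in $\Ac$. It is a CSL subalgebra of $M\vt\Bc(\ell^2)$, and its invariant projections in that algebra are the $P\otimes1$ with $P\in\Lat_M\Ac$. So $T$ satisfies Ringrose's criterion if and only if $T\otimes1$ does.

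The following is a version, with coefficients in $\Ac$, of Rota's theorem~\cite{Ro} that a quasinilpotent operator is similar to operators of arbitrarily small norm.

\begin{lemma}\label{lem:rota}
Suppose $T\in\Ac$ and $T\otimes1\in\rad\Ac^\infty$. Then for every $\eps>0$ there is a positive invertible $w\in\Bc(\Hc)$ such that
\begin{equation}\label{eq:w}
T^*wT\le\eps^2w\qquad\text{and}\qquad a^*wa\le\|a\|^2w\quad(a\in\Ac).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho_n$ be the supremum of
\[
\|b_0(T\otimes1)b_1\cdots(T\otimes1)b_n\|
\]
over all $m$ and all contractions $b_0,\ldots,b_n\in M_m(\Ac)$. For each $n$, choose such contractions giving at least $\rho_n/2$, and put $c_n=\sum_{i=0}^nb_i\otimes e_{i,i+1}$. Then $c=\bigoplus_nc_n$ is a contraction in $\Ac^\infty$, and the chosen product is a block of $(c(T\otimes1))^nc$. As $c(T\otimes1)$ is quasinilpotent, $\rho_n^{1/n}\to0$.

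Let $\Uc$ be the unital algebraic free product of $\Ac$ and $\Cpx[z]$. Give it the matrix seminorms obtained by taking the supremum over all unital Hilbert space representations $\sigma$ that are completely contractive on $\Ac$ and have $\|\sigma(z)\|\le1$. Its separated completion is a unital operator algebra. Let $\Uc_n$ be the span of the words $a_0za_1\cdots za_n$. Averaging over the rotations of $z$ shows that the natural projection of $\Uc=\bigoplus_n\Uc_n$ onto $\Uc_n$ is completely contractive. Let $\theta:\Uc\to\Bc(\Hc)$ be the homomorphism that is the identity on $\Ac$ and sends $z$ to $T/\eps$.

The number $\rho_n$ is the completely bounded norm of the multilinear map $(a_0,\ldots,a_n)\mapsto a_0Ta_1\cdots Ta_n$. By the representation theorem of Paulsen and Smith~\cite{PS}, there are unital $*$--representations $\pi_i$ of $\Bc(\Hc)$ on spaces $\Kc_i$ and contractions $V_i$ such that
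\[
a_0Ta_1\cdots Ta_n=\rho_nV_0\pi_0(a_0)V_1\pi_1(a_1)\cdots V_n\pi_n(a_n)V_{n+1}.
\]
Define $\sigma$ on $\bigoplus_i\Kc_i$ by $\sigma(a)=\bigoplus_i\pi_i(a)$ for $a\in\Ac$, letting $\sigma(z)$ vanish on $\Kc_0$ and map $\Kc_i$ to $\Kc_{i-1}$ by $V_i$. On $\Uc_n$, the map $\theta$ is $\rho_n\eps^{-n}$ times $\sigma$, multiplied on each side by a contraction. Hence
\[
\|\theta\|_{cb}\le\sum_{n\ge0}\rho_n\eps^{-n}<\infty.
\]
By Paulsen's theorem~\cite{Pa}, a completely bounded unital homomorphism of an operator algebra into $\Bc(\Hc)$ is similar to a completely contractive one. So there is an invertible $s$ with $s\theta(\cdot)s^{-1}$ contractive, and $w=s^*s$ satisfies~\eqref{eq:w}.
\end{proof}

\begin{thm}\label{thm:stable}
Let $\Ac$ be a CSL subalgebra of an injective von Neumann algebra $M$. Then
\[
\Rc(\Ac)=\{T\in\Ac\mid T\otimes1\in\rad\Ac^\infty\}.
\]
\end{thm}
\begin{proof}
If $T\in\Rc(\Ac)$, then $T\otimes1\in\Rc(\Ac^\infty)\subseteq\rad\Ac^\infty$.

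Conversely, suppose $T\otimes1\in\rad\Ac^\infty$, let $\eps>0$ and take $w$ from Lemma~\ref{lem:rota}. A conditional expectation of $\Bc(\Hc)$ onto $M$ is a unital positive $M$--bimodule map. Applying one to~\eqref{eq:w}, we may assume $w\in M$. If $u$ is a unitary in $\Ac\cap\Ac^*$, then~\eqref{eq:w} for $u$ and $u^*$ shows that $u$ commutes with $w$. In particular $w$ commutes with $\Lat_M\Ac$, so its spectral projections belong to $\Ac$.

Let $0<s<t$, let $p=1_{[0,s]}(w)$ and $q=1_{[t,\infty)}(w)$, and let $b=qap$ with $a\in\Ac$. Then $b\in\Ac$, and
\[
t\,b^*b\le b^*wb\le\|b\|^2pwp\le s\|b\|^2,
\]
so $b=0$. Letting $t$ decrease to $s$ gives $p\in\Lat_M\Ac$.

As $i$ runs over the integers, the projections $1_{[0,4^i]}(w)$ form a finite set $\Fc$, because $w$ is bounded and invertible. For an atom $e=1_{(4^i,4^{i+1}]}(w)$ we have
\[
4^i(eTe)^*(eTe)\le eT^*wTe\le\eps^2ewe\le4^{i+1}\eps^2.
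\]
Hence $\|\Delta_\Fc(T)\|\le2\eps$, and $T\in\Rc(\Ac)$.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:stable} gives the following.

\begin{cor}
There are a CSL subalgebra $\Ac$ of the hyperfinite II$_1$--factor and an element $T\in\rad\Ac$ such that $T\otimes1\notin\rad\Ac^\infty$.
\end{cor}

\begin{remark}
Amplification is a normal isomorphism of the von Neumann algebra generated by $T$ and the lattice of $\Ac$ onto that generated by $T\otimes1$ and the lattice of $\Ac^\infty$. So no condition that depends only on an operator and the lattice, up to such isomorphisms, can characterize the radical for all CSL subalgebras of factors.
\end{remark}

\begin{ques}
Does $\rad\Ac=\Rc(\Ac)$ hold in every von Neumann algebra when $\Ac$ is defined by finitely many commuting nests? Does Theorem~\ref{thm:stable} remain true without injectivity?
\end{ques}

\end{document}
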